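\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\title{Matrix-valued Complete Nevanlinna-Pick Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the McCullough--Quiggin--Agler--McCarthy classification of complete Nevanlinna-Pick kernels to matrix-valued kernels and to finite families of kernels. A real-analytic matrix-valued kernel on a connected manifold has the complete Nevanlinna-Pick property if and only if some scalar complete Nevanlinna-Pick kernel is both a direct summand and a factor of it. The same holds for irreducible finite families of continuous kernels on any space without isolated points, and it can fail if there are isolated points. For tangential interpolation the classification holds on every set.
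\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Let $X$ be a set, and write $\M_{\mu,\nu}$ for the complex $\mu$-by-$\nu$ matrices. By a {\it kernel} on $X$ we mean a function $K:X\times X\to\M_{r,r}$ such that the block matrix $K_T=(K(x,y))_{x,y\in T}$ is strictly positive definite for every finite $T\subseteq X$. It is the reproducing kernel of a Hilbert space $\HH$ of $\C^r$-valued functions. We call $K$ {\it irreducible} if the graph on $X$ that joins $x$ to $y$ when $K(x,y)\ne0$ is connected. All the problems below decouple over the components of this graph.

A function $\Phi:X\to\M_{\mu,\nu}$ multiplies $\HH\otimes\C^\nu$ contractively into $\HH\otimes\C^\mu$ exactly when
\begin{equation}\label{pick}
\big((I-\Phi(x)\Phi(y)^*)\otimes K(x,y)\big)_{x,y\in T}\ \ge\ 0
\end{equation}
for every finite $T$. If (\ref{pick}) holds for a given $T$, we say that $\Phi$ is {\it contractive on $T$}. We call $K$ a {\it complete Nevanlinna-Pick kernel} if every matrix function that is contractive on a finite set extends to a contractive multiplier.

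In the tangential problem one prescribes only $a_x\Phi(x)=c_x$ for $x\in T$, where $a_x\in\M_{\kappa,\mu}$ and $c_x\in\M_{\kappa,\nu}$. A contractive multiplier can do this only if
\begin{equation}\label{tang}
\big((a_xa_y^*-c_xc_y^*)\otimes K(x,y)\big)_{x,y\in T}\ \ge\ 0 .
\end{equation}
We call $K$ a {\it tangential Nevanlinna-Pick kernel} if (\ref{tang}) is always sufficient.

For $r=1$ these kernels are known. They were characterized by McCullough \cite{mc92} and Quiggin \cite{qui}, and Agler and McCarthy \cite{am} showed that the irreducible complete Nevanlinna-Pick kernels are precisely the kernels
\begin{equation}\label{scalar}
k(x,y)\ =\ \frac{\delta(x)\overline{\delta(y)}}{1-\la b(x),b(y)\ra},
\end{equation}
where $\delta$ has no zeros and $b$ maps $X$ injectively into the open unit ball of a Hilbert space. These kernels also have the tangential property; see \cite{btv} or \cite[Theorem 8.57]{ambook}. Knese \cite{kn} gave a short proof of necessity. Versions for multipliers between two scalar-valued spaces are studied in \cite{mt,lmt}.

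Many interpolation theorems require positivity for a whole family of kernels, often matrix-valued \cite{ab,dprs,jkm,dh}. For particular algebras, such as $H^\infty$ of an annulus, it is known that the family cannot be cut down to a finite one \cite{bc,mc01}. Testing against a finite family $k_1,\dots,k_r$ is the same as testing against $\diag(k_1,\dots,k_r)$. So the case $r>1$ includes the general question of which finite families give a Pick theorem.

There is one evident supply of examples. Suppose that
\begin{equation}\label{form}
K(x,y)\ =\ \frac{1}{1-\la b(x),b(y)\ra}\;D(x)\begin{pmatrix}1&0\\0&G(x,y)\end{pmatrix}D(y)^*,
\end{equation}
where $b$ is as above, each $D(x)$ is invertible, and $G$ is a positive semi-definite $\M_{r-1,r-1}$-valued function. Then a kernel of the form (\ref{scalar}) is both a direct summand and a factor of $K$, and it decides every interpolation problem for $K$. For $r=1$, (\ref{form}) is (\ref{scalar}).

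In Section~\ref{s1} we prove that, on any set and for any $r$, the irreducible tangential Nevanlinna-Pick kernels are exactly the kernels (\ref{form}).

In Section~\ref{s2} we prove that a real-analytic kernel on a connected manifold is a complete Nevanlinna-Pick kernel if and only if it has the form (\ref{form}). This covers holomorphic matrix-valued kernels on domains in any number of variables. The method also sharpens the scalar theorem: on a generic finite set, extension to one fixed point already forces (\ref{scalar}).

In Section~\ref{s3} we remove analyticity for finite families. If $X$ has no isolated points, an irreducible finite family of continuous scalar kernels has the complete Nevanlinna-Pick property if and only if one member has the form (\ref{scalar}) and is a factor of all the others. In Section~\ref{s4} we show that two isolated points can make this false.

Our starting point is the factorization of linear functionals, an approach that goes back to Sarason \cite{sar}; see also \cite{dh}. The last step, restriction to functions vanishing at a point, is as in \cite{am,kn}. We use the standard dimension theory of constructible and semialgebraic sets; for the latter see \cite{bcr}.

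\section{Characterization of Tangential Nevanlinna-Pick kernels}\label{s1}

Fix a set $T\subseteq X$ with $n$ points, and let $Q=K_T^{-1}$. The restriction $\HH_T$ of $\HH$ to $T$ is the space of all $u:T\to\C^r$, with $\|u\|^2=u^*Qu$. Let $p_x$ be multiplication by the indicator function of $x$. Its adjoint on $\HH_T$ is $p_x^*=Q^{-1}p_xQ$, which has range $K(\cdot,x)\C^r$. These operators, and all $r$-by-$r$ matrices, act on the first factor of any tensor product with $\C^m$. A {\it summand} of $\HH_T\otimes\C^m$ is a subspace invariant under every $p_x$ and every $p_x^*$.

Fix also a positive integer $\nu$, the {\it level}, and put $d=n\nu$. Write $\C^d=\bigoplus_{x\in T}\C^\nu$, with coordinate projections $e_x$, and let $J:\C^\nu\to\C^d$ be the diagonal map. A {\it module map} is a linear map $F:\C^d\to\HH_T\otimes\C^m$ with $Fe_x=p_xF$ for all $x$. Thus $(F\xi)(x)=F_x\xi_x$ for some matrices $F_x\in\M_{rm,\nu}$. The $m$ {\it components} of $F$ are module maps into $\HH_T$. If they span a space of dimension at most $m'$, a unitary change of basis in $\C^m$ lets us replace $F$ by a map with $m'$ components in that space, without changing $F^*F$. In the formulas below, norms and inner products of linear maps are Hilbert--Schmidt.

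Identify $\Phi:T\to\M_{\mu,\nu}$ with the matrix $A\in\M_{d,\mu}$ whose block rows are the transposes $A_x=\Phi(x)^t$. Then $A$ is contractive on $T$ if and only if $\|FA\|\le\|FJ\|$ for every module map $F$. For such an $A$, call $F$ {\it norming} if equality holds. Put $\Theta_A=JJ^*-AA^*$. Since $\|FJ\|^2-\|FA\|^2=\tr(F^*F\Theta_A)$ is a positive semi-definite form in $F$, the map $F$ is norming if and only if
\begin{equation}\label{norming}
p_x^*F\,\Theta_A\,e_x=0\qquad(x\in T).
\end{equation}
Let $\N_A$ be the vector space of norming maps into $\HH_T$. A module map is norming exactly when its components lie in $\N_A$.

For $U\in\M_{d,\mu}$, let $\|U\|_*$ be the maximum of $\re\tr(U^*A)$ over contractive $A$.

\begin{lemma}\label{dual}
For $U\in GL_d$ this maximum is attained at a unique $A=A(U)$. It is the only contractive $A$ such that $U=F^*FA$ for some norming $F$. The matrices $A(U)$ and $Z(U):=F^*F$ are invertible and depend continuously on $U$, and $\|U\|_*=\|FJ\|^2$.
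\end{lemma}

\begin{proof}
The contractive matrices form the compact set $\{\psi\le1\}$, where $\psi(A)$ is the maximum of $\|fA\|^2$ over module maps $f$ into $\HH_T$ with $\|fJ\|=1$. The function $\psi$ is convex, $\psi(0)=0$, and its subdifferential is the convex hull of the gradients $2f^*fA$ at the maximizing $f$. By the Lagrange multiplier rule, a maximizer $A$ satisfies $U=F^*FA$ for some norming $F$. In particular $F^*F$ and $A$ are invertible.

Given any such pair $(A,F)$ and any contractive $A'$, we have
\[
\re\tr(U^*A')=\re\la FA',FA\ra\le\|FJ\|^2,
\]
with equality exactly when $FA'=FA$, that is, when $A'=A$. This gives uniqueness. Continuity follows from uniqueness and compactness, since $Z(U)=UA(U)^{-1}$.
\end{proof}

Say that $U$ {\it splits} if $Z(U)=F^*F$ for a module map $F$ whose range is a summand. Say that $T$ {\it splits at level $\nu$} if the matrices that split are dense both in $GL_n$ (at level $1$) and in $GL_{n\nu}$ (at level $\nu$). All three of our theorems will be proved by finding enough such sets. The proof of the next lemma is postponed to the end of the section.

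\begin{lemma}\label{split}
Suppose $T$ splits at level $\nu$. Then there are vectors $v_x\in\C^r$, $x\in T$, such that $s(x,y)=v_x^*K(x,y)v_y$ satisfies
\begin{equation}\label{line}
s(x,x)=1,\qquad K(x,y)v_y=s(x,y)K(x,x)v_x .
\end{equation}
Moreover, whenever $a_x,c_x\in\M_{1,\nu}$ and $((a_xa_y^*-c_xc_y^*)s(x,y))\ge0$, there is a function $\Phi$, contractive on $T$ for $K$, with $a_x\Phi(x)=c_x$.
\end{lemma}

Let $K^z(x,y)=K(x,y)-K(x,z)K(z,z)^{-1}K(z,y)$. This is the reproducing kernel of the subspace of functions that vanish at $z$. Multipliers preserve that subspace, so if $z\in T$ then (\ref{pick}) implies the same inequality for $K^z$. We write $\Theta\cdot K$ for the matrix $(\Theta_{xy}K(x,y))$.

\begin{prop}\label{glob}
Let $K$ be irreducible. If every finite $S\subseteq X$ lies in a set that splits at level $|S|$, then $K$ has the form {\rm(\ref{form})}. If $K$ is continuous for some topology on $X$, it suffices to assume this for a dense set of tuples $S$ of distinct points, of each length.
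\end{prop}

\begin{proof}
Consider the compact space of families $(v_x)_{x\in X}$ with $v_x^*K(x,x)v_x=1$, and define $s$ as in Lemma~\ref{split}. Let $E_S$ consist of the families that satisfy (\ref{line}) on $S$ and, for every Hermitian matrix $\Theta$ indexed by $S$,
\begin{equation}\label{dom}
\Theta\cdot s\ge0\quad\Longrightarrow\quad \Theta\cdot K\ge0\ \text{ and }\ \Theta\cdot s^z\ge0\quad(z\in S).
\end{equation}
These conditions survive limits of the vectors $v_x$, and also of the points of $S$ if $K$ is continuous. For (\ref{dom}) one sees this by replacing $\Theta$ with $\Theta+\varepsilon I$.

Suppose $S\subseteq T$ and $T$ splits at level $|S|$, and take $v$ from Lemma~\ref{split}. Write $\Theta_{xy}=a_xa_y^*-c_xc_y^*$ with rows of length $|S|$, and set $a_x=c_x=0$ off $S$. If $\Theta\cdot s\ge0$, the lemma supplies $\Phi$. Compressing its Pick matrices for $K$ and $K^z$ by the $a_x$ gives $\Theta\cdot K\ge0$ and $\Theta\cdot K^z\ge0$. By (\ref{line}), $v_x^*K^z(x,y)v_y=s^z(x,y)$, so (\ref{dom}) holds.

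Hence every $E_S$ is closed and non-empty. These sets decrease as $S$ grows, so some family $v$ lies in all of them.

If $s(x,y)=0$, apply (\ref{dom}) to the matrix with $1$ in positions $(x,y)$ and $(y,x)$ and zeros elsewhere. A positive semi-definite matrix with zero diagonal vanishes, so $K(x,y)=0$ and $s(x,z)s(z,y)=0$ for all $z$. Thus $s(x,y)\neq0$ is an equivalence relation, and $K$ vanishes between different classes. By irreducibility $s$ has no zeros.

Now take $\Theta=1/s$. We get $K/s\ge0$ and, for a fixed $z$,
\[
1-\frac{s(x,z)s(z,y)}{s(x,y)}=\la b(x),b(y)\ra
\]
for some map $b$ into the open unit ball of a Hilbert space. So $s$ has the form (\ref{scalar}) with $\delta=s(\cdot,z)$; the map $b$ is injective because $s$ is strictly positive definite.

Let $D_0(x)$ have first column $K(x,x)v_x$, and let its other columns be a basis of $v_x^\perp$. Then $D_0(x)$ is invertible and $D_0(x)^*v_x$ is the first basis vector. By (\ref{line}) and Hermitian symmetry,
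\[
D_0(x)^{-1}K(x,y)(D_0(y)^*)^{-1}=s(x,y)\,(1\oplus G(x,y))
\]
for some $G$, and $G\ge0$ because $K/s\ge0$. Put $D=\delta D_0$.
\end{proof}

\begin{theorem}\label{thm1}
An irreducible kernel $K:X\times X\to\M_{r,r}$ is a tangential Nevanlinna-Pick kernel if and only if it has the form {\rm(\ref{form})}.
\end{theorem}

\begin{proof}
(Sufficiency): Conjugating by $D$ affects neither (\ref{pick}) nor (\ref{tang}), so assume $D=I$. Then (\ref{tang}) implies the same condition for the scalar kernel $1/(1-\la b(x),b(y)\ra)$. By the scalar tangential theorem quoted in the Introduction, a contractive multiplier of this kernel solves the problem. By the Schur product theorem it is a contractive multiplier for $K$.

(Necessity): By Proposition~\ref{glob}, it is enough to show that every $U\in GL_d$ splits, for every $T$ and $\nu$. Expanding the norms shows that (\ref{tang}) is equivalent to
\begin{equation}\label{tang2}
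\Big\|\sum_xg_x\bar c_x\Big\|\le\Big\|\sum_xg_x\bar a_x\Big\|\qquad\text{for all linear maps }g_x:\C^\kappa\to p_x^*\HH_T .
\end{equation}
Let $U_x$ be the block rows of $U$. By the tangential property, the tuples $B_x=A_xU_x^*$ that come from contractive $A$ are exactly those for which $\|\sum g_xB_x^*\|\le\|\sum g_xU_x\|$ for all $g_x:\C^\nu\to p_x^*\HH_T$.

Take $A=A(U)$. The corresponding tuple maximizes $\re\sum\tr B_x$ subject to these inequalities. Apply the multiplier rule as in Lemma~\ref{dual}. We obtain maps $g_x:\C^\nu\to p_x^*\HH_T\otimes\C^m$ such that $Y=\sum g_xB_x^*$ satisfies
\[
g_x^*Y=I_\nu\quad(x\in T),\qquad \|Y\|=\|gU\|,
\]
where $g\xi=\sum g_x\xi_x$. Define a module map by $F\xi=\sum p_xY\xi_x$. Then $FJ=Y$, and $g^*F=I_d$ because $g_x^*p_y=\delta_{xy}g_x^*$. Hence
\[
\la FA,gU\ra=\tr(U^*A)=\sum_x\tr(B_xg_x^*Y)=\|Y\|^2 .
\]
As $\|FA\|\le\|Y\|=\|gU\|$, this forces $FA=gU$. So $F$ is norming and $F^*FA=U$. Since $A$ and $U$ are invertible, $\ran F=\ran g$. The left side is invariant under each $p_x$, and the right side under each $p_x^*$. Thus $U$ splits.
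\end{proof}

\begin{proof}[Proof of Lemma~\ref{split}]
For $Z>0$ let $M_Z$ be $\C^d$ with the inner product $\la Z\xi,\eta\ra$ and the idempotents $e_x$. An isomorphism between Hilbert spaces with idempotents will mean a unitary that intertwines the idempotents. If $Z=F^*F$, then $F$ is an isomorphism of $M_Z$ onto $\ran F$.

Summands are representations of the finite-dimensional $C^*$-algebra generated by the $p_x$ on $\HH_T$, so those of dimension $d$ fall into finitely many isomorphism classes. The set of $U$ for which $M_{Z(U)}$ is in a given class is closed in $GL_d$, because the condition says that $(Z^{1/2}e_xZ^{-1/2})_{x\in T}$ lies in a given unitary orbit. By density, finitely many such disjoint closed sets cover $GL_d$. As $GL_d$ is connected, the class of $M_{Z(U)}$ does not depend on $U$, and it is the class of a summand.

At level $1$ each $p_x$ has rank one on this summand, so no irreducible representation occurs in it twice. It is therefore isomorphic to a summand $\mathcal S$ of $\HH_T$ itself. Lemma~\ref{dual} gives $Z(U_1\otimes I_\nu)=Z(U_1)\otimes I_\nu$ for $U_1\in GL_n$. So at level $\nu$,
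\begin{equation}\label{class}
M_{Z(U)}\cong\mathcal S\otimes\C^\nu\qquad\text{for every }U\in GL_d .
\end{equation}
Choose a unit vector $K(\cdot,x)v_x$ in the line $p_x^*\mathcal S$. The values at $x$ of the elements of $\mathcal S$ form a line, which contains $K(x,x)v_x$ and every $K(x,y)v_y$. This gives (\ref{line}).

Now let $a_x,c_x$ be as in the statement. We need a contractive $A$ with $A_xa_x^t=c_x^t$. By the Hahn--Banach theorem it is enough to prove, for all $\xi\in\C^d$, that
\begin{equation}\label{hb}
\Big|\sum_x\xi_x^*c_x^t\Big|\le\|U\|_*,\qquad\text{where $U\in\M_{d,\nu}$ has block rows }\xi_x\bar a_x .
\end{equation}
Put $U_\varepsilon=(UU^*+\varepsilon I)^{1/2}$. Then $U=U_\varepsilon R$, where $R$ has operator norm at most one. Multiplication on the right by such a matrix preserves contractivity, so it does not increase $\|\cdot\|_*$. By the polar decomposition, $\|U_\varepsilon\|_*\to\|U\|_*$ as $\varepsilon\to0$.

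By (\ref{class}) there is a bijective module map $F:\C^d\to\mathcal S\otimes\C^\nu$ with $F^*F=Z(U_\varepsilon)$. The vector $g_x=(F^*)^{-1}e_x\xi$ lies in $p_x^*\mathcal S\otimes\C^\nu$, and
\[
\sum g_x\bar a_x=(F^*)^{-1}U=FA(U_\varepsilon)R,\qquad
\sum\xi_x^*c_x^t=\Big\la FJ,\sum g_x\bar c_x\Big\ra .
\]
The hypothesis, written in the form (\ref{tang2}) for $s$, gives $\|\sum g_x\bar c_x\|\le\|\sum g_x\bar a_x\|\le\|FJ\|$. So the left side of (\ref{hb}) is at most $\|FJ\|^2=\|U_\varepsilon\|_*$. Let $\varepsilon\to0$.
\end{proof}

\section{Analytic Complete Nevanlinna-Pick kernels}\label{s2}

With only ordinary data at our disposal, we shall obtain splitting by counting dimensions. For $x\in T$ and $w\in X$ put
\[
L_x(w)=\sum_{y\in T}K(w,y)Q_{yx}.
\]
The unique extension of least norm of $u\in\HH_T$ to $\HH$ is $\sum_xL_x(\cdot)u(x)$. For a module map write $F(w)=\sum_xL_x(w)F_x$.

\begin{lemma}\label{good}
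Suppose $A\in GL_d$ extends to a contractive multiplier. Then there are $C_x(w)\in\M_{\nu,\nu}$ such that every norming $F$ satisfies
\begin{equation}\label{goodeq}
L_x(w)F_x=F(w)C_x(w)\qquad(x\in T,\ w\in X).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi$ be the extension and $f\in\N_A$. The columns of $f(\cdot)\Phi(\cdot)^t$ extend the columns of $fA$, and their squared norms in $\HH$ add up to at most $\|fJ\|^2=\|fA\|^2$. So they are the extensions of least norm:
\[
f(w)\Phi(w)^t=\sum_xL_x(w)f_xA_x .
\]
Take the $C_x(w)$ to be the block columns of $\Phi(w)^tA^{-1}$.
\end{proof}

Note that
\begin{equation}\label{rk}
\rank(p_x^*F)=\dim\sum_{y\in T}Q_{xy}\ran F_y ,
\end{equation}
which is at least $\nu$ if $F$ is injective.

\begin{lemma}\label{count}
{\rm(i)} Let $\mathcal F$ be a constructible set of module maps, of complex dimension at most $g$, and suppose $\sum_x\rank(p_x^*F)\ge n\nu+j$ for each $F\in\mathcal F$. Then the matrices $\Theta_A$ for which $A$ has a norming map in $\mathcal F$ lie in a semialgebraic set of real dimension at most $d^2+g-n\nu^2-j\nu$.

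{\rm(ii)} Let $\mathcal Y$ be a semialgebraic set of Hermitian matrices and $\mathcal E$ a linear space of module maps into $\HH_T$. Consider the products $F^*FA$ in which $A\in GL_d$ is contractive, $\Theta_A\in\mathcal Y$, $\dim(\N_A\cap\mathcal E)\le m$, and $F$ has its components in $\N_A\cap\mathcal E$. They lie in a semialgebraic set of real dimension at most $\dim\mathcal Y+d^2+m^2$.
\end{lemma}

\begin{proof}
(i) For fixed $F$, the equation $p_x^*F\Theta e_x=0$ imposes $\nu\rank(p_x^*F)$ independent complex linear conditions on the block column $x$ of $\Theta\in\M_{d,d}$. So the complex matrices that satisfy (\ref{norming}) for some $F\in\mathcal F$ form a constructible set of complex dimension at most $g+d^2-\nu(n\nu+j)$. The Hermitian matrices are a real form of $\M_{d,d}$, so the same number bounds the real dimension of the set of Hermitian points.

(ii) The matrix $\Theta_A$ determines $\N_A$, and it determines $A$ up to a unitary factor on the right. This accounts for $d^2$ dimensions. The matrix $F^*F$ lies in the real span of $\{f^*f:f\in\N_A\cap\mathcal E\}$, which has dimension at most $m^2$.
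\end{proof}

\begin{theorem}\label{thm2}
Let $X$ be a connected real-analytic manifold of positive dimension, and let $K:X\times X\to\M_{r,r}$ be a real-analytic kernel. Then $K$ is a complete Nevanlinna-Pick kernel if and only if it has the form {\rm(\ref{form})}.
\end{theorem}

\begin{proof}
(Sufficiency): This follows from Theorem~\ref{thm1}.

(Necessity): The kernel is irreducible, since it is continuous and $X$ is connected. By Proposition~\ref{glob} it suffices to show that, for $n\ge3r^2\nu$, a dense set of $n$-tuples $T$ split at level $\nu$.

Regard the $n$ points of $T$, and one more point $w$, as variables. The complex-valued real-analytic functions on $X^{n+1}$ form an integral domain; let $\mathbb F$ be its field of fractions. Since $L_x(x)=I$, each $L_x(w)$ is invertible over $\mathbb F$. Put
\[
R_{xy}=L_x(w)\,Q_{xx}^{-1}Q_{xy}\,L_y(w)^{-1}.
\]
The $\mathbb F$-span of these matrices has dimension at most $r^2$. It is therefore spanned by $\{R_{xy}:x\in P,\ y\in T\}$ for some set $P$ of $r^2$ of the variables in $T$. Permutations of these variables act as automorphisms of $\mathbb F$ and permute the $R_{xy}$ accordingly, so the same is true for {\it every} $P$ of that size. Avoiding the zeros of finitely many non-zero analytic functions, we get a dense open set of $(T,w)$ at which all the $L_x(w)$ are invertible, and at which, for every $P\subseteq T$ with $r^2$ points,
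\begin{equation}\label{span}
\operatorname{span}_\C\{R_{xy}:x\in P,\ y\in T\}=\operatorname{span}_\C\{R_{xy}:x,y\in T\}.
\end{equation}
Fix such a pair $(T,w)$.

Let $U\in GL_d$, and take $A$ and $F$ from Lemma~\ref{dual}. Each $F_x$ has rank $\nu$. By (\ref{goodeq}), the space $W=\ran F(w)$ has dimension $\nu$, and
\begin{equation}\label{W}
\ran F_x=L_x(w)^{-1}W\qquad(x\in T).
\end{equation}
Also by (\ref{goodeq}), the map $f\mapsto f(w)$ is injective on $\N_A$. So $\dim\N_A\le m:=r\nu$, and we may take $F$ to have $m$ components. Call $x$ {\it regular} if $\rank(p_x^*F)=\nu$. By (\ref{rk}) and (\ref{W}), $x$ is regular if and only if $R_{xy}W\subseteq W$ for all $y$.

An injective $F$ satisfying (\ref{W}) is specified by a $\nu$-dimensional subspace $W$ of $\C^{rm}$ and $n$ bases of it. Such maps form a constructible set of complex dimension
\[
\nu(rm-\nu)+n\nu^2=m^2-\nu^2+n\nu^2 .
\]
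Apply Lemma~\ref{count} to those among them that have at least $j=2r^2\nu$ irregular points. Since $j\nu=2m^2$, the corresponding matrices $\Theta_A$ lie in a set of dimension at most $d^2-m^2-\nu^2$. The corresponding $U$ then lie in a semialgebraic set of dimension at most $2d^2-\nu^2$, which is nowhere dense in $GL_d$.

For any other $U$ there are at least $n-j\ge r^2$ regular points. By (\ref{span}), every point is then regular. So $\ran F$ is contained in $\sum_xp_x^*\ran F$ and has the same dimension, which means that $\ran F$ is a summand. Thus a dense set of $U$ split. The same argument applies at level $1$, so $T$ splits at level $\nu$.
\end{proof}

For scalar kernels the proofs in \cite{am,kn} use a chain of extension problems, one for each number of nodes. Lemma~\ref{good} shows that generically the last problem is enough.

\begin{cor}
Let $k$ be a nowhere vanishing scalar kernel on a finite set $X=T\cup\{w\}$, with $w\notin T$ and $L_x(w)\ne0$ for all $x\in T$. If every matrix function that is contractive on $T$ extends contractively to $w$, then $k$ is a complete Nevanlinna-Pick kernel on $X$.
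\end{cor}

\begin{proof}
For any $U$, (\ref{W}) holds and gives $\ran F=\HH_T\otimes W$. So $T$ splits at every level. Write $1/k(x,y)=a_xa_y^*-c_xc_y^*$ on $T$. Lemma~\ref{split} gives a contractive $\Phi$ with $a_x\Phi(x)=c_x$. Extend it to $w$, and compress its Pick matrix for $k^w$ by the $a_x$. This gives $k^w/k\ge0$, so $k$ has the form (\ref{scalar}).
\end{proof}

\section{Finite Nevanlinna-Pick families}\label{s3}

Let $k_1,\dots,k_r$ be scalar kernels and $K=\diag(k_1,\dots,k_r)$. Then (\ref{form}) is equivalent to the following condition:
\begin{equation}\label{fam}
\text{some $k_i$ has the form (\ref{scalar}), and $k_j/k_i\ge0$ for every $j$.}
\end{equation}
Clearly (\ref{fam}) implies (\ref{form}). Conversely, (\ref{form}) gives vectors $v_x$ that satisfy (\ref{line}), with $s$ of the form (\ref{scalar}) and $K/s\ge0$. Choose $i$ so that the coordinate $v_{x,i}$ is non-zero for some $x$. By (\ref{line}) it is non-zero for every $x$, and $\bar v_{x,i}k_i(x,y)v_{y,i}=t(x)s(x,y)$ with $t>0$. Hermitian symmetry makes $t$ constant, so $k_i$ is a rescaling of $s$.

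\begin{theorem}\label{thm3}
Let $X$ be a topological space with no isolated points. Let $k_1,\dots,k_r$ be continuous scalar kernels such that $K=\diag(k_1,\dots,k_r)$ is irreducible. Then $K$ is a complete Nevanlinna-Pick kernel if and only if {\rm(\ref{fam})} holds.
\end{theorem}

Sufficiency follows from Theorem~\ref{thm1}. For the rest of the section, assume that $K$ is a complete Nevanlinna-Pick kernel satisfying the hypotheses of Theorem~\ref{thm3}. Write $Q^i$, $\ell^i_x(w)$ and $\N_A^i$ for the parts of $Q$, $L_x(w)$ and $\N_A$ that belong to $k_i$; thus $\N_A=\bigoplus_i\N_A^i$. Let $\Gamma_i$ be the graph on $T$ that joins distinct $x$ and $y$ when $Q^i_{xy}\ne0$. Put
\[
\rho^i_x(w,t)=\frac{k_i(w,t)k_i(x,x)}{k_i(w,x)k_i(x,t)}-1
=\frac{k_i^x(w,t)\,k_i(x,x)}{k_i(w,x)k_i(x,t)} .
\]
Call a triple $(x,y,z)$ of distinct points {\it exceptional} if, for some $i$ and $j$, the kernels $k_i,k_j$ are non-zero at $(x,y)$ and $(x,z)$, we have $\rho^i_x(y,z)=\rho^j_x(y,z)=0$, and there are constants $\gamma(x,y)\ne\gamma(x,z)$ such that
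\begin{equation}\label{exc}
\rho^j_x(w,t)=\gamma(x,t)\,\rho^i_x(w,t)\qquad(t=y,z)
\end{equation}
for every $w\in X$ at which both sides are defined.

\begin{lemma}\label{generic}
A dense set of $n$-tuples $T$ of distinct points have these two properties.

{\rm(a)} Whenever $x,y$ are adjacent in $\Gamma_i$, there is a $w\in X$ with $L_x(w)$ invertible and $\ell^i_y(w)\ne0$.

{\rm(b)} $T$ contains no exceptional triple.
\end{lemma}

\begin{proof}
Taking $w=t$ in (\ref{exc}) shows that $\gamma(x,t)=\rho^j_x(t,t)/\rho^i_x(t,t)$, which is positive and continuous. So, once the indices and the positions of the points in the tuple are fixed, the set on which (a) or (b) fails is locally closed. It is enough to show that each such set has empty interior. We do this by replacing $x$ with a sufficiently close point $x'\ne x$. Call the new tuple $T'$.

(a) Suppose (a) fails for $T$ at $x,y$. Let $Q'$ be the inverse of the matrix of $k_i$ on $T\cup\{x'\}$. As $L_x(x')$ is close to $I$, we must have $0=\ell^i_y(x')=-Q'_{x'y}/Q'_{x'x'}$. Hence
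\[
Q'_{xy}=Q^i_{xy}+Q'_{xx'}Q'_{x'y}/Q'_{x'x'}=Q^i_{xy}\ne0 .
\]
Computed for $T'$, the number $\ell^i_y(x)=-Q'_{xy}/Q'_{xx}$ is therefore non-zero, and $L_{x'}(x)$ is close to $I$. So $w=x$ serves for $T'$.

(b) Suppose $(x,y,z)$ and $(x',y,z)$ are both exceptional for $i,j$. For either kernel, the equations $\rho_x(y,z)=\rho_{x'}(y,z)=0$ say that
\[
\frac{k(z,x)k(x,y)}{k(x,x)}=k(z,y)=\frac{k(z,x')k(x',y)}{k(x',x')},
\]
and hence $\rho_{x'}(x,y)=\overline{\rho_x(x',z)}$. By (\ref{exc}),
\[
\big(\gamma(x',y)-\gamma(x,z)\big)\,\rho^i_{x'}(x,y)=0 .
\]
The first factor is non-zero when $x'$ is close to $x$. So $\rho^i_{x'}(x,y)=\rho^i_x(x',z)=0$. Interchanging $y$ and $z$ gives $\rho^i_x(x',y)=0$ as well. This contradicts
\[
\big(1+\rho^i_x(x',y)\big)\big(1+\rho^i_{x'}(x,y)\big)=\frac{k_i(x,x)k_i(x',x')}{|k_i(x,x')|^2}>1 .\qedhere
\]
\end{proof}

Every finite set lies in a finite set on which $K$ is irreducible, and small perturbations preserve irreducibility. So by Proposition~\ref{glob} it is enough to fix a set $T$ satisfying (a) and (b), on which $K$ is irreducible, and to show that $T$ splits at every level.

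Let $A=A(U)$. It has an injective norming map, so by (\ref{goodeq}) $C_x(w)$ is invertible whenever $L_x(w)$ is. For such $w$, and every $i$,
\begin{equation}\label{transport}
\ell^i_y(w)f_y=\ell^i_x(w)f_x\,C_x(w)^{-1}C_y(w)\qquad(f\in\N_A^i).
\end{equation}
By (a), an element of $\N_A^i$ that vanishes at $x$ vanishes on the component of $x$ in $\Gamma_i$. In particular,
\begin{equation}\label{dimN}
\dim\N^i_{A(U)}\le\nu\quad\text{if $\Gamma_i$ is connected.}
\end{equation}

Now discard, one at a time, any index $j$ such that every matrix function contractive on $T$ for some other single remaining $k_i$ is also contractive on $T$ for $k_j$. Call the indices that are left {\it essential}. They still determine which functions are contractive on $T$. For distinct essential $i,j$ with $\Gamma_i$ connected, let $\mathcal A_{ij}$ be the set of contractive $A\in GL_d$ such that $\N_A^j\ne0$ and some injective module map has all its components in $\N_A^i$.

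\begin{lemma}\label{wall}
The matrices $\Theta_A$ with $A\in\mathcal A_{ij}$ lie in a semialgebraic set of dimension at most $d^2-\nu^2-2$.
\end{lemma}

\begin{proof}
Let $A\in\mathcal A_{ij}$. By Lemma~\ref{dual} it is of the form $A(U)$. By (\ref{dimN}), a basis of $\N_A^i$ gives a module map $F$ with $\nu$ components and with every $F_x$ invertible. Choose the basis so that $F_x=I$ at the first point of $T$. Let $0\ne f\in\N_A^j$ and put $h_y=f_yF_y^{-1}$. If some $\ell^i_x(w)$ is non-zero, then (\ref{goodeq}) shows that $F(w)$ is invertible and
\[
\ell^j_y(w)\,h_y=\ell^i_y(w)\,f(w)F(w)^{-1}\qquad(y\in T).
\]
Suppose $x,y$ are adjacent in $\Gamma_i$ and $h_x\ne0$. Using the point $w$ from (a), we see that $h_y$ is a non-zero multiple of $h_x$, with a factor independent of $A$ and $f$. So $h_y=\eta_yh$ for a non-zero row vector $h$ and non-zero scalars $\eta_y$ independent of $A$ and $f$. Moreover, whenever some $\ell_x^i(w)$ is non-zero there is a scalar $\eta(w)$ with
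\begin{equation}\label{eta}
\ell^j_y(w)\,\eta_y=\eta(w)\,\ell^i_y(w)\qquad(y\in T).
\end{equation}

Put $\tilde Q=(\bar\eta_yQ^j_{yz}\eta_z)$. This matrix defines the same contractive functions as $Q^j$. We claim that at least two rows of $\tilde Q$ are not multiples of the corresponding rows of $Q^i$.

If not, there is an $x$ such that row $y$ of $\tilde Q$ is $\tau_y$ times row $y$ of $Q^i$ for every $y\ne x$. Here $\tau_y>0$, and by Hermitian symmetry $\tau$ is constant on each component of $\Gamma_i\setminus\{x\}$. If $\tau$ is constant, then $\tilde Q$ and $\tau Q^i$ differ only in the $(x,x)$ entry. Increasing a diagonal entry of the Gram matrix preserves contractivity, since each value of a contractive function is a contraction. So $i$ and $j$ could not both be essential.

Hence two components carry different values of $\tau$. Each component contains a point at which $k_i(\cdot,x)\ne0$. Otherwise, for a neighbour $y$ of $x$ in that component, we would have $0=\sum_tQ^i_{yt}k_i(t,x)=Q^i_{yx}k_i(x,x)$. Choose such points $y,z$ with $\tau_y\ne\tau_z$.

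Let $\tilde k=\tilde Q^{-1}$, so that $k_j(u,t)=\eta_u\tilde k(u,t)\bar\eta_t$ on $T$. The vector $\tilde Qk_i(\cdot,x)$ is supported at $x$. Also, on $T\setminus\{x\}$, the kernels $k_i^x$ and $\tilde k^x$ are the inverses of $Q^i$ and $\tilde Q$ with row and column $x$ deleted. Therefore, for some $\lambda>0$, we have on $T$
\[
\tilde k(\cdot,x)=\lambda k_i(\cdot,x),\qquad \tilde k^x(\cdot,t)=\tau_t^{-1}k_i^x(\cdot,t)\quad(t\ne x),\qquad k_i^x(y,z)=0 .
\]
For either kernel, $k(w,t)=\sum_{u\in T}\ell_u(w)k(u,t)$ when $t\in T$. So by (\ref{eta}), whenever $k_i(w,x)\ne0$,
\[
k_j(w,x)=\lambda\,\eta(w)\bar\eta_x\,k_i(w,x),\qquad k_j^x(w,t)=\tau_t^{-1}\eta(w)\bar\eta_t\,k_i^x(w,t).
\]
Thus $(x,y,z)$ is exceptional, with $\gamma(x,t)=1/(\lambda\tau_t)$. This contradicts (b) and proves the claim.

Now adjoin $f$ to $F$ as one more component. By (\ref{rk}), the rank of $p_x^*(F\oplus f)$ is the rank of the matrix with block columns
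\[
\begin{pmatrix}Q^i_{xy}I_\nu\\ Q^j_{xy}\eta_yh\end{pmatrix},\qquad y\in T .
\]
By the claim this is $\nu+1$ for at least two points $x$. Scale $f$ so that the first non-zero entry of $h$ is $1$. The pairs $(F,h)$ then range over a constructible set of dimension at most $(n-1)\nu^2+\nu-1$. Lemma~\ref{count}(i) gives the bound $d^2-\nu^2-\nu-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
We work first at level $1$. Given $U\in GL_n$, call a component of $\Gamma_i$ {\it active} if it supports a non-zero element of $\N^i_{A(U)}$. That element has no zeros on the component. Note that $\N_{A(U)}$ is the direct sum of the pieces supported on active components, since $Q$ is block diagonal with respect to the components.

Suppose $f\in\N^i_{A(U)}$ and $f'\in\N^j_{A(U)}$ are both non-zero at $x$, and $y$ is adjacent to $x$ in $\Gamma_i$. Take $w$ from (a). Then (\ref{transport}) for $f$ gives $C_y(w)\ne0$, and (\ref{transport}) for $f'$ gives $f'_y\ne0$. It follows that two active components that meet are equal as sets. They cover $T$, because there is an injective norming map. So they partition $T$.

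An inactive component stays inactive under small changes of $U$. The partition is therefore locally constant, and so independent of $U$. Let $\sigma$ be the diagonal matrix that is $1$ on one part and $-1$ on the rest. It commutes with every $Z(U)$. Regard $\sigma J$ as an $n$-by-$n$ matrix by adding zero columns. Then, with $F$ as in Lemma~\ref{dual},
\[
|\tr(U^*\sigma J)|\le\|F\sigma J\|\,\|FA(U)\|=\|FJ\|^2=\|U\|_* .
\]
As $GL_n$ is dense, the scalar function $\sigma$ is contractive on $T$. Its Pick matrix has zero diagonal, so $K(x,y)=0$ whenever $\sigma_x\ne\sigma_y$. By irreducibility the partition has only one part.

Fix $A=A(U)$. We have shown that if $0\ne f\in\N_A^i$, then $\Gamma_i$ is connected and $f$ is injective. By compactness the same holds for every $A'$ of multiplier norm one that is close enough to $A$. The positive multiples of the matrices $A'A'^*$ fill an open set of Hermitian matrices, so the $\Theta_{A'}$ do not lie in a semialgebraic set of dimension $n^2-3$. By Lemma~\ref{wall}, we can choose $A'\in GL_n$ so that $\N^i_{A'}\ne0$ for exactly one essential index $i$. Fix this $i$, and an injective $f\in\N^i_{A'}$.

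Now take any level $\nu$. Let $A^i(U)$ be the matrix that Lemma~\ref{dual} assigns to $U\in GL_d$ for the single kernel $k_i$. Let $\mathcal U$ be the set of $U$ for which $A^i(U)$ has multiplier norm less than one, on $T$, for every other essential kernel. This set is open, and it contains $(f^*fA')\otimes I_\nu$.

On the closure of $\mathcal U$, the matrix $A^i(U)$ is contractive for $K$, so it equals $A(U)$. Moreover $Z(U)=F^*F$, where $F$ has its components in $\N^i_{A(U)}$. By (\ref{dimN}) we may take $F$ to have $\nu$ components. Being injective, $F$ then maps onto the sum of $\nu$ copies of the space of $k_i$ on $T$, which is a summand. So every $U\in\mathcal U$ splits.

If $U$ is a boundary point of $\mathcal U$ in $GL_d$, then $A(U)\in\mathcal A_{ij}$ for some $j$. By Lemmas~\ref{wall} and~\ref{count}(ii), the boundary lies in a closed semialgebraic set of dimension at most $2d^2-2$. The complement of that set in $GL_d$ is dense and connected. It meets $\mathcal U$ and misses the boundary of $\mathcal U$, so it is contained in $\mathcal U$. Hence $\mathcal U$ is dense, and $T$ splits at every level.
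\end{proof}

\section{Kernels with Isolated Points}\label{s4}

In view of the scalar theorem, one might expect every irreducible complete Nevanlinna-Pick kernel to have the form (\ref{form}). This is false as soon as $r=2$.

\begin{theorem}\label{thm4}
Let $X=\{|z|<\frac12\}\cup\{\alpha,\beta\}$, where $\alpha=\frac34$ and $\beta=-\frac34$. There are continuous scalar kernels $k_1,k_2$ on $X$ such that $\diag(k_1,k_2)$ is an irreducible complete Nevanlinna-Pick kernel that does not have the form {\rm(\ref{form})}.
\end{theorem}

\begin{proof}
Let $s(x,y)=1/(1-x\bar y)$. Define $s_\alpha$, $s_\beta$ and $k_1$ by doubling the diagonal value of $s$ at $\alpha$, at $\beta$, and at both points, respectively. Doubling adds a non-negative diagonal term to $1-1/s$, so all three kernels have the form (\ref{scalar}). Let $k_2$ equal $s$ on the disk, $s_\alpha$ on $\{\alpha,\beta\}$, and $0$ between these two sets. The pair is irreducible because $k_1$ has no zeros. On $\{\alpha,\beta\}$,
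\[
\frac{k_2}{s_\beta}=\begin{pmatrix}2&1\\1&\frac12\end{pmatrix}\ge0,\qquad
\frac{k_2}{k_1}=\begin{pmatrix}1&1\\1&\frac12\end{pmatrix}\not\ge0 .
\]
Since $k_2$ has zeros, the second relation shows that (\ref{fam}) fails. Using the first, we see that all four quotients $k_i/s_\alpha$ and $k_i/s_\beta$ are positive semi-definite on $X$.

Let $\Phi$ be contractive on a finite set $T$ for both $k_1$ and $k_2$. If $\beta\notin T$, then $k_1=s_\alpha$ on $T$. Extend $\Phi$ to a contractive multiplier for $s_\alpha$; it is then contractive for $k_1$ and $k_2$. If $\alpha\notin T$, use $s_\beta$ in the same way. If $T$ contains both points, extend $\Phi$ to a contractive multiplier for $k_1$. The extension is contractive for $k_2$ on the disk, where $k_2=k_1$, and on $\{\alpha,\beta\}$ by hypothesis.
\end{proof}

So the hypothesis on isolated points cannot be dropped from Theorem~\ref{thm3}. By Theorem~\ref{thm1}, the example also shows that the complete and tangential properties differ for $r\ge2$, although they agree in the settings of Theorems~\ref{thm2} and~\ref{thm3}.

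Two questions are left open. We have not decided whether Theorem~\ref{thm2} holds for every irreducible continuous kernel on a space without isolated points; Theorem~\ref{thm3} is the diagonal case of this. Our proofs also rely on matrix-valued data, so they do not say whether a finite family that decides only scalar interpolation can be replaced by one of its members.

\end{document}
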